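\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\def\qed{$\hfill\Box$\medskip}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\I{\mathcal{I}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
\def\X{\mathcal{X}}
\begin{document}
\title{Unions of short paths and the Erd\H os--Ko--Rado property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$r$-EKR} if some largest intersecting family of its independent $r$-sets consists of all those through one vertex. Feghali, Hurlbert and Kamat conjectured that the disjoint union of $k$ paths on three vertices is $r$-EKR whenever $r\le k$. We prove this conjecture, show that stars are the only extremal families, and show that the range cannot be extended.

We then prove that the union of $k\ge2$ paths on four vertices is $r$-EKR, for $r\le 2k$, precisely when $3r\le 4k+1$. Both ranges come from one classification, which covers the copies of any power of a path with independence number two. We also show that the Cartesian product of a path and a complete graph is $r$-EKR for every $r$.
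\end{abstract}

\section{Introduction}
Write $\I^{(r)}(G)$ for the family of independent $r$-sets of a graph $G$. The \emph{star} at a vertex $z$ is
\[
\I^{(r)}_z(G)=\{A\in\I^{(r)}(G):z\in A\}.
\]
A family is \emph{intersecting} if any two of its members, equal or not, have a common element. We call $G$ \emph{$r$-EKR} if the maximum size of an intersecting subfamily of $\I^{(r)}(G)$ is attained by a star, and \emph{strictly $r$-EKR} if it is attained only by stars. We write $kH$ for the disjoint union of $k$ copies of $H$, and $P_\ell$ for the path on $\ell$ vertices.

In this language, Erd\H os, Ko and Rado \cite{EKR} proved that $kP_1$ is $r$-EKR for $r\le k/2$. Holroyd and Talbot \cite{HT} conjectured that every graph $G$ is $r$-EKR for $r\le\mu(G)/2$, where $\mu(G)$ is the least size of a maximal independent set. For particular graphs the true range can be larger, as it is for $kP_2$.

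\begin{thm}[Deza and Frankl \cite{DF}; Bollob\'as and Leader \cite{BL}]
For $q\ge2$ the graph $kK_q$ is $r$-EKR for all $r\le k$.
\end{thm}

For the next path, Feghali, Hurlbert and Kamat obtained the Holroyd--Talbot range and conjectured that it can be doubled.

\begin{thm}[Feghali, Hurlbert and Kamat \cite{FHK}]
The graph $kP_3$ is $r$-EKR for $r\le k/2$.
\end{thm}

\begin{conj}[{\cite[Conjecture 1]{FHK}}]\label{fhk}
The graph $kP_3$ is $r$-EKR for $r\le k$.
\end{conj}

Hurlbert's survey \cite{Hur} records the problem for $kP_3$ as open and names $kP_4$ as the next case to attempt. We find the exact range for both graphs.

\begin{thm}\label{p3}
Let $1\le r<2k$. Then $kP_3$ is $r$-EKR if and only if $r\le k$, and in that case it is strictly $r$-EKR.
\end{thm}

\begin{thm}\label{p4}
Let $k\ge2$ and $1\le r\le2k$. Then $kP_4$ is $r$-EKR if and only if $3r\le4k+1$.
\end{thm}

For $kP_4$ the Holroyd--Talbot conjecture predicts only the range $r\le k$.

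Both ranges are instances of a more general statement. Call a graph $H$ \emph{two-ended} if it has two non-adjacent vertices $a,b$ of the same degree whose closed neighbourhoods $N[a]$ and $N[b]$ are cliques and together cover $V(H)$. We call $a$ and $b$ the \emph{ends}, and the other vertices \emph{inner}. Put
\[
h=|N(a)\setminus N(b)|=|N(b)\setminus N(a)|,
\]
and let $v$ be the number of non-adjacent pairs of inner vertices. If $h=0$ then $v=0$. The graph $H$ has independence number two, so only $r\le2k$ is of interest for $kH$.

\begin{thm}\label{main}
Let $H$ be two-ended, let $k\ge2$ and let $1\le r\le2k$.
\begin{itemize}
\item[(i)] If $h=0$, then $kH$ is $r$-EKR if and only if $r\le k$ or $r=2k$.
\item[(ii)] If $h\ge1$ and $v=0$, then $kH$ is $r$-EKR if and only if $3r\le4k+1$.
\item[(iii)] If $v\ge1$, then $kH$ is $r$-EKR.
\end{itemize}
\end{thm}

The $t$-th power of $P_\ell$ has independence number two exactly when $t+2\le\ell\le2t+2$, and it is then two-ended. It falls under (i) if $\ell=t+2$, under (ii) if $\ell=t+3$, and under (iii) otherwise. Our argument does not determine the range for $kP_\ell$ with $\ell\ge5$.

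Our last result concerns connected graphs. Holroyd, Spencer and Talbot \cite{HST} proved that paths are $r$-EKR for all $r$. The ladder $P_n\Box K_2$ was shown to be $3$-EKR by Hurlbert and Kamat \cite{HK}, and $r$-EKR for all $r$ by Li and Zhang (see \cite{Hur}). We extend both theorems.

\begin{thm}\label{layer}
Let $1\le t\le q$. Suppose that $V(G)$ is the disjoint union of cliques $Q_1,\ldots,Q_n$ of order $q$, that the edges between $Q_i$ and $Q_{i+1}$ form a $t$-regular bipartite graph for each $i<n$, and that there are no other edges. Then $G$ is $r$-EKR for every $r$. In particular, so is $P_n\Box K_q$.
\end{thm}

The proof of Theorem \ref{main} rests on three lemmas. The first moves all intersections onto the ends. It uses compression along an edge, in the manner of \cite{HST} and \cite{HK}.

\begin{lem}\label{comp}
Let $H$ be two-ended and let $\A\subseteq\I^{(r)}(kH)$ be intersecting. There is a family $\A^*\subseteq\I^{(r)}(kH)$ with $|\A^*|=|\A|$ in which any two members have an end in common.
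\end{lem}

For the other two lemmas, let $L$ be the union of $k$ disjoint pairs. A set $X\subseteq L$ has \emph{type} $(p,s)$ if it contains $p$ of the pairs and meets $s$ further pairs in one point. Let $\O(p,s)$ be the family of sets of this type.

\begin{lem}\label{orbit}
If $2p+s\le k$, then every intersecting subfamily of $\O(p,s)$ has at most $\frac{2p+s}{2k}|\O(p,s)|$ members.
\end{lem}

Lemma \ref{orbit} is not new. It was conjectured by Fuentes and Kamat \cite{FK}, who proved it for $2p+2s\le k$, and it was proved in full by Nagy \cite{Nagy}. We include a short proof by Katona's cycle method \cite{Kat}.

Lemmas \ref{comp} and \ref{orbit} already give Conjecture \ref{fhk}. To go beyond $r=k$ we must also handle types with more than $k$ points, for which the bound of Lemma \ref{orbit} fails. We do this by charging each such type to its complement.

\begin{lem}\label{pair}
Let $w$ be a non-negative function on the subsets of $L$ that depends only on the type, and suppose that
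\begin{equation}\label{cond}
w(X)\le w(L\setminus X)\qquad\text{whenever }|X|>k.
\end{equation}
Then, for every intersecting family $\X$ of subsets of $L$ and every $z\in L$,
\[
\sum_{X\in\X}w(X)\le\sum_{X\ni z}w(X).
\]
If $w$ vanishes on sets of size greater than $k$ and is positive on singletons, then equality implies that $\X$ contains a singleton.
\end{lem}

\section{Proofs}
\emph{Proof of Lemma \ref{comp}:}
For each inner vertex $c$ of $kH$, fix an adjacent end $\bar c$. Since $N[\bar c]$ is a clique containing $c$, we have $N[\bar c]\subseteq N[c]$. Thus, if $A$ is an independent $r$-set containing $c$, then
\[
A^c=(A\setminus\{c\})\cup\{\bar c\}
\]
is also an independent $r$-set. To \emph{compress $\A$ at $c$}, replace $A$ by $A^c$ for every $A\in\A$ with $c\in A$ and $A^c\notin\A$. This preserves the size of the family.

It also keeps the family intersecting. Any two new sets share $\bar c$. Suppose that a new set $A^c$ is disjoint from a set $B$ that was not replaced. Then $A\cap B=\{c\}$. As $B$ contains $c$ and was not replaced, $B^c\in\A$. But $B^c$ is disjoint from $A$, a contradiction.

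A compression that changes the family lowers the total number of inner vertices in its members. So finitely many compressions lead to an intersecting family $\A^*$ that no compression changes.

Suppose that $A,B\in\A^*$ have only inner vertices in common. In $A$, replace each $c\in A\cap B$ in turn by $\bar c$. The resulting set belongs to $\A^*$. None of these vertices $\bar c$ lies in $B$, because $\bar c$ is adjacent to $c\in B$. Hence the resulting set is disjoint from $B$, a contradiction.
\qed

\emph{Proof of Lemma \ref{orbit}:}
Put $m=2p+s$. The case $m=0$ is trivial, so let $1\le m\le k$. Let $D$ be the odd member of $\{s,s+1\}$, and identify $L$ with $\mathbb{Z}_{2k}$ so that the pairs are the sets $\{i,i+D\}$ with $i$ even. Consider the arcs
\[
J_j=\{j,j+1,\ldots,j+m-1\}.
\]
Call $J_j$ a \emph{test arc} if $s$ is odd, or if $s$ and $j$ are both even.

We claim that every test arc has type $(p,s)$. Let $i$ be even with $j\le i\le j+m-1$.
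\begin{itemize}
\item If $s$ is odd, then $i+D\le j+m-1+s<j+2k$. So $i+D$ lies in the arc exactly when $i\le j+2p-1$.
\item If $s$ and $j$ are even, then $m$ is even and $i\le j+m-2$, so again $i+D<j+2k$. Now $i+D$ lies in the arc exactly when $i\le j+2p-2$.
\end{itemize}
In both cases there are exactly $p$ such even $i$, which proves the claim.

Katona's lemma \cite{Kat} states that an intersecting family of arcs of length $g$ on a cycle of length at least $2g$ has at most $g$ members. If $s$ is odd, it shows that an intersecting family contains at most $m$ of the $2k$ test arcs. If $s$ is even, the test arcs are the arcs of length $m/2$ on the cycle formed by the $k$ blocks $\{i,i+1\}$ with $i$ even. An intersecting family then contains at most $m/2$ of the $k$ test arcs. In either case the proportion is at most $m/(2k)$.

The permutations of $L$ that map pairs to pairs act transitively on $\O(p,s)$. Averaging over them gives the lemma.
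\qed

\emph{Proof of Lemma \ref{pair}:}
For a type class $\O$ whose members have size $m$, let $w(\O)$ be the common weight of its members, and put
\[
\beta(\O)=\frac{|\X\cap\O|}{|\O|},\qquad \sigma(\O)=\frac{m}{2k}.
\]
By symmetry, $\sigma(\O)$ is the proportion of members of $\O$ that contain $z$. So we must show that
\begin{equation}\label{sum}
\sum_{\O}|\O|\,w(\O)\bigl(\beta(\O)-\sigma(\O)\bigr)\le0.
\end{equation}
By Lemma \ref{orbit}, $\beta(\O)\le\sigma(\O)$ whenever $m\le k$. In particular the terms with $m=k$ are non-positive.

Group every class $\O$ having $m>k$ with the class $\O'$ of complements of its members. This accounts for all the remaining terms. We have $|\O|=|\O'|$ and $\sigma(\O)=1-\sigma(\O')$. Also $\beta(\O)\le1-\beta(\O')$, as $\X$ contains no complementary pair. The two terms therefore contribute at most
\[
|\O|\bigl(\sigma(\O')-\beta(\O')\bigr)\bigl(w(\O)-w(\O')\bigr),
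\]
which is non-positive by (\ref{cond}). This proves (\ref{sum}).

If $w$ vanishes above size $k$, then every term of (\ref{sum}) is non-positive. If singletons have positive weight, equality then forces $\beta(\O(0,1))=\sigma(\O(0,1))>0$.
\qed

\emph{Proof of Theorem \ref{main}:}
Let $G=kH$, and let $L$ be the set of its $2k$ ends, paired according to the copies of $H$. Let $u$ be the number of inner vertices of $H$, so that $u\ge2h$.

For $X\subseteq L$, let $w(X)$ be the number of $A\in\I^{(r)}(G)$ with $A\cap L=X$. Suppose that $X$ has type $(p,s)$, and let $e=k-p-s$ be the number of pairs that it misses. If $X$ contains both ends of a copy, no inner vertex of that copy can be added. If it contains one end, the available inner vertices form a clique of order $h$. Hence
\begin{equation}\label{weight}
w(X)=[x^{r-|X|}]\,(1+ux+vx^2)^e(1+hx)^s.
\end{equation}
In particular $w$ depends only on the type, and all ends have stars of the same size. For an inner vertex $c$, the map $A\mapsto A^c$ injects the star at $c$ into the star at $\bar c$. So the stars at the ends are largest stars.

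\emph{Sufficiency.} Let $\A\subseteq\I^{(r)}(G)$ be intersecting, and let $\A^*$ be given by Lemma \ref{comp}. Then $\X=\{A\cap L:A\in\A^*\}$ is intersecting. If (\ref{cond}) holds, Lemma \ref{pair} gives, for any end $z$,
\begin{equation}\label{chain}
|\A|=|\A^*|\le\sum_{X\in\X}w(X)\le\sum_{X\ni z}w(X)=|\I_z^{(r)}(G)|.
\end{equation}
It therefore suffices to verify (\ref{cond}).

Since $w(X)=0$ for $|X|>r$, condition (\ref{cond}) holds whenever $r\le k$. When $h=0$ and $r=2k$, the family $\I^{(r)}(G)$ has a single member. This proves sufficiency in (i).

Now let $r>k$ and $k<|X|\le r$. Put
\[
\rho=r-k,\qquad \delta=|X|-k=p-e,
\]
so that $1\le\delta\le\rho$. Write
\[
F(x)=(1+ux+vx^2)^e(1+hx)^s=\sum_i f_ix^i.
\]
The set $L\setminus X$ has size $k-\delta$, misses $e+\delta$ pairs, and meets $s$ pairs in one point. So (\ref{weight}) gives
\begin{equation}\label{two}
w(X)=f_{\rho-\delta},\qquad
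w(L\setminus X)=[x^{\rho+\delta}]\,F(x)(1+ux+vx^2)^\delta.
\end{equation}
If $v\ge1$, then $w(L\setminus X)\ge v^\delta f_{\rho-\delta}\ge w(X)$. This proves (iii).

Suppose instead that $v=0$, $h\ge1$ and $3r\le4k+1$. The last condition says that $k\ge3\rho-1$. By (\ref{two}),
\[
w(L\setminus X)\ge u^\delta f_\rho\ge f_\rho,
\]
so it is enough to show that $f_\rho\ge f_{\rho-\delta}$.

Here $F(x)=\prod_j(1+c_jx)$, where $e$ of the $c_j$ equal $u\ge2$ and the other $s$ equal $h\ge1$. For any set $S$ of indices,
\[
\sum_{j\notin S}c_j\ \ge\ \sum_{j\notin S}\min(c_j,2)\ \ge\ 2e+s-2|S|\ =\ k-\delta-2|S|.
\]
Consequently, for $i\ge1$,
\[
if_i=\sum_{|S|=i-1}\Bigl(\prod_{j\in S}c_j\Bigr)\sum_{j\notin S}c_j\ \ge\ (k-\delta-2i+2)f_{i-1}.
\]
Take $i=\rho-g$ with $0\le g<\delta$. Since $k\ge3\rho-1$,
\[
k-\delta-2i+2\ \ge\ \rho-\delta+1+2g\ \ge\ \rho-\delta+1+g\ >\ 0.
\]
Applying these $\delta$ inequalities in succession, we obtain
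\[
f_\rho\ \ge\ f_{\rho-\delta}\prod_{g=0}^{\delta-1}\frac{\rho-\delta+1+g}{\rho-g}\ =\ f_{\rho-\delta}.
\]
This proves sufficiency in (ii).

\emph{Necessity.} It is enough to find $A\in\I^{(r)}(G)$ that omits an end $z$ and meets every member of $\I^{(r)}(G)$. Adding $A$ to the star at $z$ then gives an intersecting family larger than every star.

Let $h=0$ and $k<r<2k$. Take $A$ to consist of $r$ ends, with at least one from each copy. The only independent pair in a copy is its pair of ends. So an independent set disjoint from $A$ has at most $k<r$ vertices.

Finally let $h\ge1$, $v=0$ and $4k+2\le3r\le6k$. Put $p=2k-r+1$, so that $2\le2p\le r$.
\begin{itemize}
\item If $r<2k$, take $A$ to consist of $r$ ends that include $p$ complete pairs.
\item If $r=2k$, then $p=1$. Obtain $A$ from $L$ by replacing one end by an inner vertex of the same copy that is not adjacent to the other end. As $k\ge2$, a complete pair remains.
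\end{itemize}
In both cases $A$ omits an end and contains both ends of at least $p$ copies. Since $v=0$, an independent set disjoint from $A$ has at most one vertex in each of these copies. It therefore has at most $2k-p<r$ vertices.
\qed

\emph{Proof of Theorem \ref{p3}:}
The case $r=1$, which includes $k=1$, is trivial. Otherwise the range is given by Theorem \ref{main}(i), since $P_3$ is two-ended with $h=0$. It remains to prove strictness for $2\le r\le k$.

Let $\A$ be an intersecting family of maximum size, so that equality holds throughout (\ref{chain}). The function $w$ vanishes above size $k$, and a singleton has weight $\binom{k-1}{r-1}>0$. By Lemma \ref{pair}, $\X$ contains a singleton $\{z\}$. Every member of $\A^*$ then contains $z$, so $\A^*$ is the star at the end $z$.

We show that an intersecting family $\B$ whose compression at $c$ is this star must itself be this star. Working backwards through the compressions then completes the proof.

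If $z\ne\bar c$, the compression does not add $z$ to any set. So every member of $\B$ contains $z$, and we are done.

Let $z=\bar c$, and let $z'$ be the other end of the same path. A set produced by the compression cannot contain $z'$, since $z'$ is adjacent to $c$. Hence $\B$ contains every independent $r$-set that includes $z$ and $z'$. Suppose that some $B\in\B$ contains $c$. From each of $r-2$ other copies of $P_3$ choose one vertex outside $B$. These vertices, together with $z$ and $z'$, form a member of $\B$ disjoint from $B$, a contradiction. So no member of $\B$ contains $c$, and the compression changes nothing.
\qed

\emph{Proof of Theorem \ref{p4}:}
The path $P_4$ is two-ended with $h=1$ and $v=0$, so Theorem \ref{main}(ii) applies.
\qed

The final proof follows the contraction scheme that \cite{HST} used for paths. We contract a matching between the last two cliques, and use edge colourings to sort the sets that are lost in the contraction into intersecting families.

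\medskip
\emph{Proof of Theorem \ref{layer}:}
Let $G_i$ be the subgraph induced by $Q_1\cup\cdots\cup Q_i$. Fix $z\in Q_1$, and put $S(i,r)=|\I_z^{(r)}(G_i)|$, with $S(0,r)=0$. We show by induction on $n$ that $|\A|\le S(n,r)$ for every $r\ge1$ and every intersecting $\A\subseteq\I^{(r)}(G_n)$. This is clear if $n=1$ or $r=1$, so let $n,r\ge2$.

An independent set of $G_{n-1}$ can be extended by a vertex of $Q_n$ in $q-t$ ways if it meets $Q_{n-1}$, and in $q$ ways otherwise. Hence
\begin{equation}\label{rec}
S(n,r)=S(n-1,r)+(q-t)S(n-1,r-1)+tS(n-2,r-1).
\end{equation}

Fix a bijection $\phi:Q_n\to Q_{n-1}$. If $A\in\A$ contains a vertex $c\in Q_n$, call $A^-=A\setminus\{c\}$ its \emph{prefix}. Call such an $A$ \emph{movable} if it misses $Q_{n-1}$ and the set $A^\phi=A^-\cup\{\phi(c)\}$ is independent. Let
\[
\B=\{A\in\A:A\cap Q_n=\emptyset\}\cup\{A^\phi:A\in\A\text{ is movable}\}.
\]
The members of $\B$ are images of members of $\A$ under the single map that acts as $\phi$ on $Q_n$ and fixes all other vertices. So $\B\subseteq\I^{(r)}(G_{n-1})$ is intersecting.

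We have $|\A|=|\B|+|\R|$, where $\R$ consists of the sets $A\in\A$ that contain some $c\in Q_n$ and are of one of the following three kinds.
\begin{itemize}
\item[(1)] $A$ contains a vertex $b\in Q_{n-1}$, which is necessarily not adjacent to $c$.
\item[(2)] $A$ misses $Q_{n-1}$ and contains a vertex $b\in Q_{n-2}$ adjacent to $\phi(c)$.
\item[(3)] $A$ is movable and $A^\phi\in\A$.
\end{itemize}
When $n=2$, only the first kind occurs.

By K\H onig's theorem, a $d$-regular bipartite graph has a proper edge colouring with $d$ colours. Properly colour the non-edges between $Q_{n-1}$ and $Q_n$ with the colours $1,\ldots,q-t$. If $n\ge3$, properly colour the edges between $Q_{n-2}$ and $Q_{n-1}$ with the colours $q-t+1,\ldots,q$.

We now colour $\R$. A set of kind (1) receives the colour of the pair $\{b,c\}$, and a set of kind (2) receives the colour of $\{b,\phi(c)\}$. So far, sets with the same prefix have different colours. At most $q$ sets share any prefix, so we can colour the sets of kind (3) while keeping this property. In doing so, we give colour $q$ to any set of kind (3) that is the only member of $\R$ with its prefix.

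Let $\R_i$ be the family of prefixes of the sets of colour $i$. Then $|\R|=\sum_i|\R_i|$. Moreover $\R_i\subseteq\I^{(r-1)}(G_{n-1})$ for all $i$, and $\R_i\subseteq\I^{(r-1)}(G_{n-2})$ for $i>q-t$.

We claim that every $\R_i$ is intersecting. Suppose that two sets $A,B\in\R$ of the same colour have disjoint prefixes. Then they contain the same vertex $c\in Q_n$. Any other member of $\R$ with prefix $A^-$ would be disjoint from $B$. So $A$ is the only member of $\R$ with its prefix, and the same holds for $B$.

If $A$ were of kind (3), the common colour would be $q$. Then $B$ would miss $Q_{n-1}$, and $A^\phi\in\A$ would be disjoint from $B$. Thus $A$ is not of kind (3), and by symmetry neither is $B$. Having the same colour, they are both of kind (1) or both of kind (2). The colour and the vertex $c$ determine $b$, so $b$ lies in both prefixes. This contradiction proves the claim.

By the induction hypothesis and (\ref{rec}),
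\begin{align*}
|\A|&=|\B|+\sum_{i=1}^q|\R_i|\\
&\le S(n-1,r)+(q-t)S(n-1,r-1)+tS(n-2,r-1)=S(n,r).
\end{align*}
The product $P_n\Box K_q$ is a case with $t=1$.
\qed

\end{document}
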